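\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\title{A Short Proof of the Existence of Rotation Vectors in Non-Positive Curvature\footnote{MSC 37E45 37A30}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
A short proof is given of Lessa's theorem that, for a homeomorphism isotopic to the identity on a complete manifold of non-positive curvature, almost every orbit has a rotation vector as soon as the displacement is integrable. The proof consists in averaging one inequality, obtained from the semi-parallelogram law, and taking a weak limit of real valued functions. Neither the Karlsson--Margulis lemma on good times nor horofunctions are needed.
\end{abstract}

\tableofcontents

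\section{Introduction}

On a torus the displacement of a lifted orbit is a Birkhoff sum, and the ergodic theorem provides almost every point with a rotation vector. When the covering space is curved, displacements can no longer be added. Lessa \cite{Le} proposed to call $v$ a rotation vector if the lifted orbit $x_0,x_1,x_2,\ldots$ stays within distance $o(n)$ of the geodesic with initial velocity $v$, and proved that in non-positive curvature such a vector exists almost everywhere. This is the counterpart for homeomorphisms of the geometric form of Oseledets' theorem, due to Kaimanovich \cite{Ka} for symmetric spaces and to Karlsson and Margulis \cite{KM} for a class that includes all complete CAT(0) spaces. For closed hyperbolic surfaces there is an easier proof, given in \cite{GGL} with applications to rotation sets.

The speed of the orbit is supplied by Kingman's subadditive ergodic theorem, and the difficulty is to find its direction. We know of two ways of doing this in general non-positive curvature.

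Karlsson and Margulis use a combinatorial lemma to produce, with positive probability, infinitely many `good times' $n$ at which the triangles $x_0,x_k,x_n$ are nearly degenerate, up to a given precision, for all large $k \le n$. An invariance argument upgrades this to full probability, and the geodesic is built from segments ending at better and better times. This is the route followed in \cite{Le}. Gou\"ezel and Karlsson \cite{GK} obtain times that are good for all precisions at once, by a more delicate combinatorial argument.

Karlsson and Ledrappier \cite{KL1} instead extend the dynamics to a skew product whose fiber is the horofunction compactification. They construct an invariant measure there, pass to an ergodic one, and use Birkhoff's theorem to select a horofunction for almost every orbit. This horofunction is then identified with the Busemann function of a ray, and a comparison argument shows that the ray follows the orbit (see \cite[Sections 3 and 5]{KL2}, and also \cite{Fi}).

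Both methods look for a point, far away or at infinity, towards which the orbit advances at full speed. In this work we show that no such point has to be found. We estimate the distance from $x_k$ to the segment $[x_0,x_l]$ in terms of the progress made by $x_k$ and $x_l$ towards an \emph{arbitrary} point $z$. The progress enters linearly, so it can be averaged over $z = x_1,\ldots,x_N$. Along a subsequence these averages converge weakly to the Birkhoff sums $S_kg$ of a real function $g$ on the manifold itself. Writing $x_n = \exp(nv_n)$, the outcome is that for $k \le l$:
\[\frac{d(x_k,\exp(kv_l))^2}{k^2} \le 2\|v_k\|^2 + 2\|v_l\|^2 - \max\left(0,\frac{S_kg}{k} + \frac{S_lg}{l}\right)^2.\]
If $R$ is the speed of the orbit, the right hand side tends to $2R^2 + 2R^2 - 4R^2 = 0$, and the theorem follows. The argument needs no good times, boundary or skew product. It makes no reduction to ergodic measures and does not treat the case $R = 0$ separately.

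Sections \ref{statement} and \ref{rate} contain the statement and the classical ergodic theorems that we quote. The geometric inequality is proved in section \ref{midpoints}, the weak limit is taken in section \ref{averages}, and the two are combined in section \ref{proof}. In section \ref{birkhoffonly} we note that, as on the torus, Birkhoff's is the only ergodic theorem really required.

The ingredients have precedents. Bounding the distance to a midpoint from below by convexity, and then using uniform convexity, is the geometric idea of \cite{KM} and \cite[Section 5]{Le}. There, however, $z$ is the endpoint of the segment, which is why that endpoint has to be chosen well. The function $g$, and the averages that define it, come from Kingman's decomposition of a subadditive process into an additive part and a non-negative remainder \cite{Ki} (see also \cite{dJ}). The closest earlier argument is that of \cite{KL1,KL2}: our $g$ amounts to the fiberwise integral of the cocycle used there. What is new, as far as we know, is Lemma \ref{midpointlemma} with its free point $z$, and the consequence that this one real function suffices to produce the geodesic.

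\section{Statement of the Main Theorem}
\label{statement}

A Hadamard manifold is a complete simply connected Riemannian manifold whose sectional curvatures are all non-positive. Throughout the paper $\pi:\widetilde{M} \to M$ is a Riemannian covering by a Hadamard manifold, and $d$ is the distance in $\widetilde{M}$. We fix a homeomorphism $f:M \to M$ isotopic to the identity, and a lift $F:\widetilde{M} \to \widetilde{M}$ of $f$ commuting with every covering transformation.

\begin{definition}[Rotation Vector \cite{Le}]
We say that $w \in T_xM$ is a rotation vector of $x \in M$ if, for every lift $\tilde{x}$ of $x$, the vector $v \in T_{\tilde{x}}\widetilde{M}$ that projects to $w$ satisfies:
\[d(F^n\tilde{x},\exp_{\tilde{x}}(nv)) = o(n)\text{ when }n \to +\infty.\]
\end{definition}

The covering transformations are isometries, commute with $F$, and act transitively on each fiber of $\pi$. Hence it is enough to check the definition for one lift. For the same reason, any number attached to the sequence $\{F^n\tilde{x}\}_{n \ge 0}$ in a way that is invariant under isometries is a function of $x$ alone. The first example is the displacement $\rho(x) = d(\tilde{x},F\tilde{x})$.

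\begin{theorem}[Main Theorem, {\cite[Theorem 2]{Le}}]
\label{maintheorem}
Let $\mu$ be an $f$-invariant Borel probability measure on $M$ with $\int_M \rho\,\mathrm{d}\mu < +\infty$. Then $\mu$-almost every point of $M$ has exactly one rotation vector.
\end{theorem}

\section{Rate of Escape}
\label{rate}

From now on $\mu$ is as in Theorem \ref{maintheorem}. Given $x \in M$ and a lift $\tilde{x}$ we write $x_n = F^n\tilde{x}$, and for all $i,j \ge 0$ we define a continuous function $a(i,j)$ on $M$ by:
\[a(i,j)(x) = d(x_i,x_j).\]
Since $x_1$ is a lift of $f(x)$ one has:
\begin{equation}\label{stationary}
a(i,j)\circ f = a(i+1,j+1).
\end{equation}
As $a(0,1) = \rho$, this and the triangle inequality show that each $a(i,j)$ is integrable. We will use the two classical ergodic theorems in the following form.

\begin{theorem}[Birkhoff]
\label{birkhoff}
Let $g \in L^1(\mu)$ and $S_ng = \sum_{i=0}^{n-1} g\circ f^i$. Then $S_ng/n$ converges almost everywhere to an integrable function $g^*$, and $\int g^*\,\mathrm{d}\mu = \int g\,\mathrm{d}\mu$.
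\end{theorem}

\begin{theorem}[Kingman \cite{Ki}]
\label{kingman}
Let $\{a(i,j)\}_{0 \le i \le j}$ be non-negative integrable functions satisfying \eqref{stationary} and $a(i,k) \le a(i,j) + a(j,k)$ for $i \le j \le k$. Then $a(0,n)/n$ converges almost everywhere to an integrable function $R$, and
\[\int R\,\mathrm{d}\mu = \lim_{n \to +\infty}\frac{1}{n}\int a(0,n)\,\mathrm{d}\mu.\]
\end{theorem}

In our case $R(x) \ge 0$ is called the rate of escape of $x$.

\section{Midpoints}
\label{midpoints}

This section contains all the geometry of the proof. It rests on three standard facts (see \cite[Chapters IX and XI]{La} and \cite[Part II]{BH}).

\begin{lemma}[Properties of Hadamard Manifolds]
\label{hadamard}
Let $o,p,q,z \in \widetilde{M}$.
\begin{enumerate}
\item The map $\exp_o:T_o\widetilde{M} \to \widetilde{M}$ is a diffeomorphism, whose inverse depends continuously on $o$. For all $v,w \in T_o\widetilde{M}$ one has $d(o,\exp_o v) = \|v\|$ and $d(\exp_o v,\exp_o w) \ge \|v-w\|$.
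\item The function $d(\cdot,z)$ is convex along every geodesic.
\item (Semi-parallelogram law) If $m$ is the midpoint of $p$ and $q$, then
\[d(p,q)^2 + 4d(o,m)^2 \le 2d(o,p)^2 + 2d(o,q)^2.\]
\end{enumerate}
\end{lemma}

Let $\{x_n\}_{n \ge 0}$ be any sequence in $\widetilde{M}$. We write $\exp$ for $\exp_{x_0}$, and for $n \ge 1$ we define $v_n \in T_{x_0}\widetilde{M}$ by $x_n = \exp(nv_n)$, so that $\|v_n\| = d(x_0,x_n)/n$. Given $1 \le k \le l$, let $y = \exp(kv_l)$ be the position at time $k$ of the geodesic that reaches $x_l$ at time $l$. Let $m$ be the midpoint of $x_k$ and $y$, and set:
\[e(k,l) = \frac{d(x_k,y)}{k},\qquad s(k,l) = \frac{2d(x_0,m)}{k}.\]
In Euclidean space these numbers are $\|v_k - v_l\|$ and $\|v_k + v_l\|$.

\begin{lemma}[Midpoint Inequalities]
\label{midpointlemma}
For all $1 \le k \le l$ and all $z \in \widetilde{M}$ one has:
\begin{gather}
e(k,l)^2 + s(k,l)^2 \le 2\|v_k\|^2 + 2\|v_l\|^2,\label{parallelogram}\\
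\frac{d(x_0,z) - d(x_k,z)}{k} + \frac{d(x_0,z) - d(x_l,z)}{l} \le s(k,l).\label{progress}
\end{gather}
\end{lemma}
\begin{proof}
Inequality \eqref{parallelogram} is the semi-parallelogram law for $o = x_0$, $p = x_k$ and $q = y$, divided by $k^2$.

The function $b(p) = d(x_0,z) - d(p,z)$ is concave along geodesics and vanishes at $x_0$. Using concavity on $[x_0,x_l]$, then concavity on $[x_k,y]$, and finally the triangle inequality, we obtain:
\[b(x_k) + \frac{k}{l}\,b(x_l) \le b(x_k) + b(y) \le 2b(m) \le 2d(x_0,m).\]
Dividing by $k$ gives \eqref{progress}.
\end{proof}

\section{Average Progress}
\label{averages}

We now return to lifted orbits, and average the numerators in \eqref{progress} over $z = x_1,\ldots,x_N$.

\begin{definition}[Average Progress]
For $k,N \ge 1$ let $b_N(k)$ be the following function on $M$:
\[b_N(k) = \frac{1}{N}\sum_{n=1}^{N}\big(a(0,n) - a(k,n)\big).\]
\end{definition}

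We will say that integrable functions $h_N$ converge weakly to $h \in L^1(\mu)$ if $\int_A h_N\,\mathrm{d}\mu \to \int_A h\,\mathrm{d}\mu$ for every Borel set $A$. In that case $h_N\circ f$ converges weakly to $h \circ f$, since $\int_A h_N\circ f\,\mathrm{d}\mu = \int_{f(A)}h_N\,\mathrm{d}\mu$. Also, if all the $h_N$ are bounded above by the same integrable function, then so is $h$ almost everywhere.

\begin{lemma}[The Limit is a Birkhoff Sum]
\label{additivelemma}
There exist $g \in L^1(\mu)$ and a sequence of integers $N \to +\infty$ along which $b_N(k)$ converges weakly to $S_kg$ for every $k \ge 1$, and
\begin{equation}\label{mean}
\frac{1}{N}\int a(0,N)\,\mathrm{d}\mu \to \int g\,\mathrm{d}\mu.
\end{equation}
\end{lemma}
\begin{proof}
By the triangle inequality $|b_N(1)| \le \rho$. Setting $u = \sqrt{1+\rho}$, the functions $b_N(1)/u$ are therefore bounded in the Hilbert space $L^2(\mu)$, and a subsequence has a weak limit $h$ in that space. Pairing with $u1_A \in L^2(\mu)$ shows that, along this subsequence, $b_N(1)$ converges weakly to $g = hu \in L^1(\mu)$.

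By \eqref{stationary} the functions $a(1,n)$ and $a(0,n-1)$ have the same integral. Hence $\int b_N(1)\,\mathrm{d}\mu$ telescopes to $\frac{1}{N}\int a(0,N)\,\mathrm{d}\mu$, which gives \eqref{mean}.

Finally, fix $k$ and put $c_n = a(1,n) - a(k+1,n)$, so that $|c_n| \le a(1,k+1)$. Then $b_N(k+1) - b_N(1)$ is the average of $c_1,\ldots,c_N$, while by \eqref{stationary} $b_N(k)\circ f$ is the average of $c_2,\ldots,c_{N+1}$. Thus:
\[\big|b_N(k+1) - b_N(1) - b_N(k)\circ f\big| \le \frac{2a(1,k+1)}{N}.\]
The right hand side tends to $0$ in $L^1(\mu)$. So if $b_N(k)$ converges weakly to $S_kg$, then $b_N(k+1)$ converges weakly to $g + (S_kg)\circ f = S_{k+1}g$, and the lemma follows by induction.
\end{proof}

\section{Proof of the Main Theorem}
\label{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
We apply section \ref{midpoints} to the sequences $x_n = F^n\tilde{x}$. Then $\|v_n\| = a(0,n)/n$, and each $s(k,l)$ is a continuous function on $M$, which is integrable by \eqref{parallelogram}. Averaging \eqref{progress} over $z = x_1,\ldots,x_N$ gives $b_N(k)/k + b_N(l)/l \le s(k,l)$. Hence, by Lemma \ref{additivelemma}, almost everywhere one has:
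\begin{equation}\label{key}
\frac{S_kg}{k} + \frac{S_lg}{l} \le s(k,l)\text{ for all }1 \le k \le l.
\end{equation}
For $k = l$ this reads $S_kg \le a(0,k)$, and therefore $g^* \le R$ almost everywhere. These two functions have the same integral by \eqref{mean} and Theorems \ref{birkhoff} and \ref{kingman}, so $g^* = R$ almost everywhere.

Fix a point $x$ at which \eqref{key} holds and both $\|v_n\|$ and $S_ng/n$ tend to $R = R(x)$. Almost every point has these properties. When $k \to +\infty$ with $l \ge k$, inequality \eqref{key} gives $\liminf s(k,l) \ge 2R \ge 0$, while the right hand side of \eqref{parallelogram} tends to $4R^2$. It follows that:
\[\epsilon_k = \sup_{l \ge k}e(k,l) \to 0\text{ when }k \to +\infty.\]
By Lemma \ref{hadamard}(1), for all $l \ge k$:
\[k\|v_k - v_l\| \le d(x_k,\exp(kv_l)) \le k\epsilon_k.\]
So $\{v_n\}$ is a Cauchy sequence, with a limit $v$. Letting $l \to +\infty$ we obtain $d(x_k,\exp(kv)) \le k\epsilon_k = o(k)$, which means that $v$ projects to a rotation vector of $x$.

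If $v' \in T_{x_0}\widetilde{M}$ also projects to a rotation vector of $x$, then $n\|v - v'\| \le d(\exp(nv),\exp(nv')) = o(n)$, and so $v' = v$.
\end{proof}

\section{Dispensing with Kingman's Theorem}
\label{birkhoffonly}

The proof is now complete. Theorem \ref{kingman} served only to show that $a(0,n)/n \to g^*$ almost everywhere. We close by recovering this from Birkhoff's theorem, following Kingman's original deduction of his theorem from the decomposition.

Neither Lemma \ref{additivelemma} nor the inequality $S_kg \le a(0,k)$ depends on Theorem \ref{kingman}, and the latter gives $g^* \le \liminf a(0,n)/n$ almost everywhere.

For the opposite bound fix $N$. For each $0 \le r < N$ go from $x_0$ to $x_r$, then advance the index in steps of $N$ until it lies in $[n,n+N)$, and then go to $x_n$. Averaging the resulting $N$ triangle inequalities gives:
\[a(0,n) \le S_N\rho + \frac{1}{N}S_n\big(a(0,N)\big) + (S_{n+N}\rho - S_n\rho).\]
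By Theorem \ref{birkhoff} the last term is $o(n)$ almost everywhere, and the function $\overline{R} = \limsup a(0,n)/n$ has integral at most $\frac{1}{N}\int a(0,N)\,\mathrm{d}\mu$. By \eqref{mean} we obtain $\int \overline{R}\,\mathrm{d}\mu \le \int g^*\,\mathrm{d}\mu$. Since $g^* \le \liminf a(0,n)/n \le \overline{R}$, the three functions agree almost everywhere.

\end{document}
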